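\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\Ball}{\mathfrak B}
\newcommand{\BV}{\dot{BV}(\R^N)}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Defect of compactness at the endpoint]{Defect of compactness for the optimal imbeddings of spaces of bounded variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adimurthi and Tintarev proved a profile decomposition in $\BV$ with remainder vanishing in $L^{1^*}$. Zhao extended it to the Lorentz spaces $L^{1^*,\ell}$, $\ell>1$, and showed that cocompactness fails for the optimal target $L^{1^*,1}$. We determine the defect of compactness at this endpoint. Every bounded sequence has a subsequence of the form
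$u_k=\sum_n g_k^{(n)}w^{(n)}+\int_0^1g_k(t)w(t)\,dt+r_k$,
where $g_k^{(n)}$ and $g_k(t)$ are rescalings, the profiles do not depend on $k$, their total variations add up to at most $\lim\|Du_k\|$, and $r_k\to0$ in $L^{1^*,1}$ and in all critical Besov spaces $\dot B^s_{p,1}$, $p>1$. With an arbitrarily small loss in the bound for the integral term, the remainder vanishes in every invariant norm that has a Rellich property, and the endpoint decomposition extends to all elliptic canceling operators. Examples show that in general this loss cannot be avoided. The results for $\dot{BV}$ also hold on Carnot groups.
\end{abstract}
\maketitle

\section{Introduction}

Critical Sobolev imbeddings are not compact because they are invariant under translations and dilations. A profile decomposition says that nothing else goes wrong: after one removes a series of fixed functions, each translated and dilated, a bounded sequence has a subsequence that tends to zero in the target space. The smaller the target, the more such a statement says.

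Throughout the paper $N\ge2$ and $q=1^*=N/(N-1)$. The relevant group is
\begin{equation}\label{eq:group}
\D=\{g[j,y]:u\mapsto2^{(N-1)j}u(2^j(\cdot-y))\}_{j\in\Z,\ y\in\R^N},
\end{equation}
with the topology of $\Z\times\R^N$. Its one-point compactification is denoted by $\hat\D=\D\cup\{\infty\}$. Sequences $g_k=g[j_k,y_k]$ and $g_k'=g[j_k',y_k']$ are called \emph{decoupled} if $g_k^{-1}g_k'\to\infty$, that is, if $|j_k-j_k'|+2^{j_k}|y_k-y_k'|\to\infty$.

Solimini \cite{So} proved a profile decomposition in $\dot H^{1,p}(\R^N)$, $1<p<N$, with remainder vanishing in $L^{p^*,\ell}$ for $\ell>p$. Fractional spaces were treated by G\'erard \cite{Ge} and Jaffard \cite{Ja}. Bahouri, Cohen and Koch \cite{BCK} covered many imbeddings between spaces with a common unconditional wavelet basis, including critical Besov imbeddings in which the third index strictly increases. For $\BV$ the decomposition is due to Adimurthi and Tintarev \cite[Theorem 4.1]{AT}, with remainder vanishing in $L^q$. Zhao \cite{Zh} improved the remainder to $L^{q,\ell}$ for every $\ell>1$.

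These results stop short of the optimal target. The smallest rearrangement invariant Banach space containing $\BV$ is $L^{q,1}$, and it is this norm that controls the Hardy functional $\int|u|/|x|$. As shown in \cite{Zh}, the usual decomposition is false there. For instance,
\begin{equation}\label{eq:example}
u_k=\frac1k\sum_{j=1}^kg[j,0]\chi_{B_1}
\end{equation}
tends to zero in $L^q$, so all its profiles vanish, while $\int u_k/|x|$ is a positive constant. However, $u_k=\int_0^1g[\lceil kt\rceil,0]\chi_{B_1}\,dt$ is still generated by the group from a fixed function. We prove that terms of this kind account for the whole defect of compactness at the endpoint.

\begin{defn}\label{def:pd}
An \emph{integral profile decomposition} of a bounded sequence $(u_k)\subset\BV$ is a representation
\begin{equation}\label{eq:pd}
u_k=S_k+T_k+r_k,\qquad S_k=\sum_{n\in\N}g_k^{(n)}w^{(n)},\qquad T_k=\int_0^1g_k(t)w(t)\,dt,
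\end{equation}
with the following properties.
\begin{itemize}
\item[(a)] $\sum_n\|Dw^{(n)}\|<\infty$, the sequences $(g_k^{(n)})_k\subset\D$ are pairwise decoupled, and $g_k^{(1)}=\id$.
\item[(b)] The maps $w:(0,1)\to L^{q,1}$ and $g_k:(0,1)\to\D$ are measurable, $\int_0^1\|Dw(t)\|\,dt<\infty$, and for every compact $\Gamma\subset\D$
\begin{equation}\label{eq:diffuse}
\sup_{\gamma\in\D}\big|\{t:\ w(t)\ne0,\ g_k(t)\in\gamma\Gamma\}\big|\to0 .
\end{equation}
\item[(c)] $r_k\to0$ in $L^{q,1}$.
\end{itemize}
\end{defn}

Our main result, Theorem \ref{thm:main}, gives such a decomposition for a subsequence of every bounded sequence, with the sharp bound
\begin{equation}\label{eq:energy}
\sum_n\|Dw^{(n)}\|+\int_0^1\|Dw(t)\|\,dt\le\lim_{k\to\infty}\|Du_k\| .
\end{equation}
The new profiles $w(t)$ are multiples of characteristic functions. Condition \eqref{eq:diffuse} makes $T_k$ vanish in $L^{q,\ell}$ for $\ell>1$, so the decompositions of \cite{AT,Zh} follow. Theorem \ref{thm:all} goes beyond the Lorentz and Besov scales. If the integral in \eqref{eq:energy} is multiplied by $1-\varepsilon$, then a single decomposition has a remainder that vanishes in all invariant norms with a Rellich property. Theorems \ref{thm:carnot} and \ref{thm:A} are the extensions to Carnot groups and to elliptic canceling operators of any order, where no coarea formula is available.

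The profiles $w(t)$ are not weak limits of rescalings of $u_k$, so they cannot be extracted one at a time. Instead we write $u_k$ as the barycenter of a measure on pairs (rescaling, shape), in such a way that the distributions of the shapes are tight. Several earlier ideas are used. Splitting a sequence of measures into clusters and a vanishing part is Lions' principle \cite{Li}, in the form developed by Mari\c s \cite{Ma} and by Mukherjee and Varadhan \cite{MV}. Cutting a set where its density crosses a small threshold, as in Theorem \ref{thm:atoms}, is an idea of Gromov \cite{Gr}, developed for currents by Wenger \cite{We}. An atomic decomposition of $\BV$ close to that theorem, with a dimensional constant in place of $(1-\varepsilon)^{-1}$, was proved by Spector, Stockdale and Stolyarov \cite{SSS}.

Section 2 contains preliminaries. The barycentric representations are proved in Section 3 and the profile decompositions in Section 4. Section 5 gives an application to minimization problems and examples showing sharpness. Section 6 treats Carnot groups and canceling operators.

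\section{Space $\BV$}

We write $X=\BV$ for the space of $u\in L^q(\R^N)$ whose gradient is a finite measure. Its norm is the total variation $\|Du\|$, its closed unit ball is $\Ball$, and $P(E)=\|D\chi_E\|$. The Lorentz space $L^{q,1}\subset L^q$ is a separable Banach space with the norm $\|u\|_{q,1}=\int_0^\infty|\{|u|>t\}|^{1/q}dt$. By H\"older's inequality,
\begin{equation}\label{eq:interp}
\|u\|_{q,1}\le\|u\|_\infty^{1/N}\|u\|_1^{1/q}.
\end{equation}
We put $\langle u,\zeta\rangle=\int u\zeta$ and use the following standard facts (see \cite{AFP}).
\begin{enumerate}
\item \emph{Coarea formula.} With $E_t=\{u>t\}$ for $t>0$ and $E_t=\{u<t\}$ for $t<0$,
\begin{equation}\label{eq:coarea}
u=\int_\R\sgn(t)\chi_{E_t}\,dt,\qquad\|Du\|=\int_\R P(E_t)\,dt .
\end{equation}
\item \emph{Isoperimetric inequality.} If $|E|<\infty$, then $|E|^{1/q}\le CP(E)$. Hence $\|u\|_{q,1}\le C\|Du\|$.
\item \emph{Local compactness.} The ball $\Ball$ is compact in $L^1_{\rm loc}$. In particular it is weakly compact in $L^q$ and closed in $L^{q,1}$. For bounded sequences in $X$, convergence in $L^1_{\rm loc}$ is equivalent to weak convergence in $L^q$, and we denote it by $\rightharpoonup$.
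\item \emph{Product rule.} For bounded Lipschitz $\varphi\ge0$,
\[
\|D(\varphi u)\|\le\int\varphi\,d|Du|+\int|u||\nabla\varphi|.
\]
\item \emph{Invariance.} The group $\D$ acts isometrically on $X$, $L^q$ and $L^{q,1}$, and the action $\D\times L^{q,1}\to L^{q,1}$ is continuous. For $u\in L^q$ one has $gu\to0$ weakly in $L^q$ as $g\to\infty$.
\end{enumerate}

From now on $\Ball$ carries the metric of $L^{q,1}$, in which it is complete and separable. Integrals such as those in \eqref{eq:pd} and \eqref{eq:coarea} are Bochner integrals in $L^{q,1}$.

\begin{defn}\label{def:adm}
A seminorm $\|\cdot\|_Y$ on $X$ is \emph{invariant} if $\|gu\|_Y=\|u\|_Y\le C_Y\|Du\|$ for all $g\in\D$, $u\in X$, and it is lower semicontinuous along bounded sequences $u_k\rightharpoonup u$. It is \emph{admissible} if in addition it has the following Rellich property: $\|u_k\|_Y\to0$ whenever $(u_k)$ is bounded in $X$ and in $L^\infty$, is supported in a fixed ball, and tends to zero in $L^1$.
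\end{defn}

If $f$ is a measurable $L^{q,1}$-valued map on a probability space and $\int\|Df\|<\infty$, then $\int f\in X$, and every invariant seminorm satisfies
\begin{equation}\label{eq:mink}
\Big\|\int f\Big\|_Y\le\int\|f\|_Y .
\end{equation}
For the total variation this follows by duality. In general one reduces by truncation to the case $\|Df\|\le R$, and uses that $\{(v,s)\in R\Ball\times\R:\|v\|_Y\le s\}$ is closed and convex in $L^{q,1}\times\R$.

The norm of $L^{q,1}$ is admissible by \eqref{eq:interp}. For $1<p\le\infty$ and $s=N/p-N+1$, let $\|u\|_{\dot B^s_{p,1}}=\sum_{j\in\Z}2^{js}\|\Delta_ju\|_p$, where $\Delta_j$ are the Littlewood--Paley operators. These norms are admissible as well, by Fatou's lemma and the following form of Kolyada's imbedding \cite{Ko}.

\begin{lem}\label{lem:besov}
For $1<p\le\infty$ and $s=N/p-N+1$,
\[
\|u\|_{\dot B^s_{p,1}}\le C\|Du\|^{1/p}\|u\|_{q,1}^{1-1/p}.
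\]
For $p=\infty$ this holds for all $u\in L^{q,1}$.
\end{lem}
\begin{proof}
We have $2^j\|\Delta_j\chi_E\|_1\le CP(E)$ and $\|\Delta_j\chi_E\|_\infty\le C\min(1,2^{jN}|E|)$. Hence
\[
2^{js}\|\Delta_j\chi_E\|_p\le CP(E)^{1/p}\min(2^{j(1-N)},2^j|E|)^{1-1/p}.
\]
Summation over $j$ gives the claim for $u=\chi_E$. The general case follows from \eqref{eq:coarea} and the inequalities of Minkowski and H\"older.
\end{proof}

The next lemma relates Definition \ref{def:pd} to the usual profile decomposition. We agree that $hw=0$ if $h=\infty$.

\begin{lem}\label{lem:classical}
In any integral profile decomposition, $u_k-S_k\to0$ in $L^{q,\ell}$ for all $\ell>1$. If $\gamma_k\in\D$ and $\gamma_k^{-1}g_k^{(n)}\to h_n\in\hat\D$ for every $n$, then $\gamma_k^{-1}u_k\rightharpoonup\sum_nh_nw^{(n)}$. In particular, $(g_k^{(n)})^{-1}u_k\rightharpoonup w^{(n)}$.
\end{lem}
\begin{proof}
We first show that $T_k\to0$ in $L^q$. Fix $\rho>0$ and put $\chi=\chi_{B_\rho}$ and $F_k=\int_{\{w\ne0\}}g_k(t)\chi\,dt$. Then
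\[
\|T_k\|_q\le\rho\|F_k\|_q+\int_0^1\|(|w(t)|-\rho\chi)_+\|_q\,dt,
\]
and the last term tends to zero as $\rho\to\infty$. By a change of variables and H\"older's inequality (note that $q-1\le1$),
\begin{align*}
\|F_k\|_q^q&=\int_{\{w\ne0\}}\langle g_k(t)\chi,F_k^{q-1}\rangle\,dt\le\sup_{\gamma\in\D}\langle\chi,(\gamma^{-1}F_k)^{q-1}\rangle\\
&\le C_\rho\sup_{\gamma\in\D}\Big(\int_{\{w\ne0\}}\langle\chi,\gamma^{-1}g_k(t)\chi\rangle\,dt\Big)^{q-1}.
\end{align*}
This tends to zero by \eqref{eq:diffuse}, because $g\mapsto\langle\chi,g\chi\rangle$ belongs to $C_0(\D)$.

Thus $T_k+r_k$ tends to zero in $L^q$ and is bounded in $L^{q,1}$, and the first assertion follows by interpolation. The second follows from property (5), since the series $S_k$ converges in $X$ uniformly in $k$.
\end{proof}

\section{Tightness for the imbedding $\BV\hookrightarrow L^{1^*,1}(\R^N)$}

The first representation is asymptotic and loses nothing in the total variation.

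\begin{thm}\label{thm:tight}
Let $(u_k)\subset X$ and $\|Du_k\|\to M<\infty$. On a subsequence, there are positive numbers $M_k\to M$ and finitely supported probability measures $\mu_k$ on $\D\times\Ball$, with tight marginals on $\Ball$, such that
\begin{equation}\label{eq:bary}
\Big\|u_k-M_k\int ga\,d\mu_k(g,a)\Big\|_{q,1}\to0 .
\end{equation}
Moreover, if $(g_k,a_k)\in\supp\mu_k$, then every limit point of $(a_k)$ in $\Ball$ is a multiple of a characteristic function.
\end{thm}
\begin{proof}
We use the following observation twice. If $F_k$ are uniformly bounded non-decreasing functions on $[1,\infty)$, then on a subsequence, and for every sequence $R_k$ that tends to infinity slowly enough,
\begin{equation}\label{eq:slow}
\lim_{R\to\infty}\limsup_{k\to\infty}\big(F_k(R_k)-F_k(R)\big)=0 .
\end{equation}
Indeed, we may assume that $F_k(n)\to F(n)$ for all $n\in\N$, and choose integers $R_k\to\infty$ with $F_k(R_k)-F(R_k)\to0$. Any smaller sequence tending to infinity works too. Below, constants $C$ depend only on $N$, and dependence on $k$ is often suppressed.

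1. \emph{Level sets.} By \eqref{eq:coarea}, a nonzero $u_k$ divided by its norm lies in the $L^{q,1}$-closed convex hull of the functions $\pm\chi_E/P(E)$. So, up to an error tending to zero in $L^{q,1}$, the function $u_k$ is a finite sum $\sum_l\lambda_lg_lf_l$, where
\[
\lambda_l>0,\quad\sum_l\lambda_l\le\|Du_k\|,\quad g_l\in\D,\quad f_l=c_l\chi_{E_l},\quad\|Df_l\|=1 .
\]
We choose the dilations $g_l$ so that $2^{1-N}<|c_l|\le1$. Then $P(E_l)\le2^{N-1}$, and therefore $|E_l|\le C$.

2. \emph{Cutting.} Choose $R_k$ as in \eqref{eq:slow} for the functions
\[
H_k(R)=\sum_l\lambda_l\iint_{|x-y|\le R}|f_l(x)||f_l(y)|\,dx\,dy .
\]
Take a partition of unity $(\varphi_i)$ with $\varphi_i\ge0$ and Lipschitz constants at most $C/R_k$, whose supports have diameter at most $R_k$ and overlap at most $C$ times. For $\alpha=(l,i)$ put
\[
b_\alpha=\varphi_if_l,\quad\lambda_\alpha=\lambda_l,\quad d_\alpha=\|Db_\alpha\|,\quad m_\alpha=\|b_\alpha\|_1 .
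\]
Properties (2) and (4), together with $|E_l|\le C$, give
\begin{equation}\label{eq:pieces}
\sum_id_{(l,i)}\le1+C/R_k,\qquad m_\alpha\le C\|b_\alpha\|_q\le Cd_\alpha .
\end{equation}
Let $J_\alpha(R)=\iint_{|x-y|>R}|b_\alpha(x)||b_\alpha(y)|\,dx\,dy$. The sum $\sum_i\varphi_i(x)\varphi_i(y)$ is at most $1$ and vanishes for $|x-y|>R_k$. Hence
\begin{equation}\label{eq:J}
\sum_\alpha\lambda_\alpha J_\alpha(R)\le H_k(R_k)-H_k(R)\qquad\text{for }R\le R_k .
\end{equation}

3. \emph{Discarding small pieces.} Apply \eqref{eq:slow} to the functions $R\mapsto\sum_{m_\alpha\ge1/R}\lambda_\alpha d_\alpha$. We obtain $\delta_k\to0$, with $\delta_k\ge R_k^{-1/2}$, such that
\begin{equation}\label{eq:delta}
\lim_{\delta\to0}\limsup_{k\to\infty}\sum_{\delta_k\le m_\alpha<\delta}\lambda_\alpha d_\alpha=0 .
\end{equation}
Let $e_l$ be the sum of those $b_{(l,i)}$ for which $m_{(l,i)}<\delta_k$. Since $|b_\alpha|\le1$,
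\[
\|b_\alpha\|_q^q\le\|b_\alpha\|_q\,m_\alpha^{(q-1)/q}\le Cd_\alpha m_\alpha^{1/N}.
\]
Bounded overlap and \eqref{eq:pieces} now give $\|e_l\|_q^q\le C\delta_k^{1/N}$. As $|e_l|\le\chi_{E_l}$, inequality \eqref{eq:interp} shows that $\sup_l\|e_l\|_{q,1}\to0$. So we may keep only the finitely many pieces with $m_\alpha\ge\delta_k$.

4. \emph{Centering.} For each remaining piece, let $\rho_\alpha$ be the infimum of the radii of closed balls on which $|b_\alpha|$ has integral greater than $m_\alpha/2$. Let $y_\alpha$ be the center of such a ball of radius $\rho_\alpha+1$. We claim that for $0<\sigma<1/2$,
\begin{equation}\label{eq:center}
J_\alpha(R)\le\sigma m_\alpha^2\quad\Longrightarrow\quad\int_{|x-y_\alpha|>3R+1}|b_\alpha|\le\sigma m_\alpha .
\end{equation}
Indeed, by averaging there is $z$ with $\int_{|x-z|>R}|b_\alpha|\le\sigma m_\alpha$. Then $\rho_\alpha\le R$. The balls $\bar B(z,R)$ and $\bar B(y_\alpha,R+1)$ each carry more than half of the mass, so they intersect, and \eqref{eq:center} follows.

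Put $a_\alpha=d_\alpha^{-1}g[0,y_\alpha]^{-1}b_\alpha\in\Ball$. Let $\nu_k$ be the measure that gives the mass $\lambda_\alpha d_\alpha$ to the point $(g_lg[0,y_\alpha],a_\alpha)$, for each remaining $\alpha=(l,i)$. Its total mass is at most $(1+C/R_k)\|Du_k\|$. Add a mass at $(\id,0)$ so that the total becomes a positive number $M_k\to M$, and divide by $M_k$. This defines $\mu_k$, and \eqref{eq:bary} holds by Steps 1 and 3.

5. \emph{Tightness.} Fix $\eta>0$. By \eqref{eq:delta} there is $\delta>0$ such that the pieces with $m_\alpha<\delta$ have $\nu_k$-mass less than $\eta/2$ for large $k$. By \eqref{eq:pieces}, the other pieces satisfy $\|a_\alpha\|_\infty\le C/\delta$ and $\|a_\alpha\|_1\le C$. Choose $\sigma<1/2$ with $(C/\delta)^{1/N}(C\sigma)^{1/q}<\eta$. By \eqref{eq:J}, the pieces with $m_\alpha\ge\delta$ and $J_\alpha(R)>\sigma m_\alpha^2$ have $\nu_k$-mass at most
\[
C\sigma^{-1}\delta^{-2}\big(H_k(R_k)-H_k(R)\big).
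\]
Fix $R$ such that this is less than $\eta/2$ for large $k$. By \eqref{eq:center} and \eqref{eq:interp}, every $a_\alpha$ outside these two classes lies within distance $\eta$, in $L^{q,1}$, of the set
\[
\{a\chi_{B_{3R+1}}:\ a\in\Ball,\ \|a\|_\infty\le C/\delta\}.
\]
This set contains $0$, and it is compact in $L^{q,1}$ by property (3) and \eqref{eq:interp}. Adding finitely many points to take care of small $k$, we obtain a compact set whose closed $\eta$-neighborhood $Z_\eta$ satisfies $M_k\mu_k\{a\notin Z_\eta\}\le\eta$ for all $k$. The set $\Ball\cap\bigcap_{n\ge1}Z_{2^{-n}\eta}$ is closed and totally bounded, hence compact, and its complement has $M_k\mu_k$-mass at most $\eta$. This proves tightness if $M>0$. If $M=0$, the theorem holds with $\mu_k$ the point mass at $(\id,0)$.

6. \emph{Limit points.} A function $a_k$ as in the statement has the form $\psi_k\chi_{F_k}$, where the Lipschitz constant of $\psi_k$ is at most $C/(R_k\delta_k)\to0$. If $a$ is a limit point, we may assume that $a_k\to a$ almost everywhere. Two points of convergence $x,x'$ with $a(x)a(x')\ne0$ belong to $F_k$ for large $k$. Hence $a(x)=a(x')$.
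\end{proof}

The second representation is exact and uses one compact set of shapes. We derive it by duality. Let $\zeta\in C_c^\infty$ with $S=\max_{\Ball}\langle\cdot,\zeta\rangle>0$, and let $u\in\Ball$ be a maximizer. Call $v\in X\setminus\{0\}$ an \emph{$\varepsilon$-piece} of $u$ if
\[
\|Dv\|+\|D(u-v)\|\le1+\varepsilon\|Dv\| .
\]
After normalization, such a piece is almost a maximizer:
\begin{equation}\label{eq:almost}
\langle v,\zeta\rangle=S-\langle u-v,\zeta\rangle\ge S\big(1-\|D(u-v)\|\big)\ge(1-\varepsilon)S\|Dv\| .
\end{equation}

\begin{lem}\label{lem:dual}
Let $0\le\varepsilon<1$, and let $K\subset\Ball$ be compact with $0\in K$. Suppose that for every $\zeta$ as above, some maximizer has an $\varepsilon$-piece $v$ with $v/\|Dv\|\in\D K$. Then for every $u\in X$ there is a probability measure $\mu$ on $\D\times K$ such that
\begin{equation}\label{eq:atomic}
u=\frac{\|Du\|}{1-\varepsilon}\int ga\,d\mu(g,a).
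\end{equation}
\end{lem}
\begin{proof}
Let $\mathcal C$ be the set of all $\int ga\,d\mu$, where $\mu$ is a positive measure on $\D\times K$ of mass at most $1$. For each $\zeta\in L^N$, the function $(g,a)\mapsto\langle ga,\zeta\rangle$ belongs to $C_0(\D\times K)$, by property (5) and the compactness of $K$. So $\mathcal C$ is convex and, by the Banach--Alaoglu theorem, weakly compact in $L^q$. By \eqref{eq:almost},
\[
\sup_{\mathcal C}\langle\cdot,\zeta\rangle\ge(1-\varepsilon)\sup_\Ball\langle\cdot,\zeta\rangle
\]
for all $\zeta\in C_c^\infty$, and by density for all $\zeta\in L^N$. The Hahn--Banach theorem gives $(1-\varepsilon)\Ball\subset\mathcal C$. Any missing mass can be placed at $(\id,0)$.
\end{proof}

The sets $K_\Lambda=\{a\in\Ball:\ \supp a\subset\bar B_2,\ \|a\|_\infty\le\Lambda\}$ are compact by property (3) and \eqref{eq:interp}.

\begin{thm}\label{thm:atoms}
Let $0<\varepsilon<1$, or let $\varepsilon=0$ and $N=2$. There is $\Lambda=\Lambda(\varepsilon,N)$ such that every $u\in X$ has a representation \eqref{eq:atomic} with a probability measure on $\D\times K_\Lambda$.
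\end{thm}
\begin{proof}
We verify the hypothesis of Lemma \ref{lem:dual}. If $u$ is a maximizer, then
\[
S=\int\sgn(t)\langle\chi_{E_t},\zeta\rangle\,dt\le S\int P(E_t)\,dt=S.
\]
So there is also a maximizer of the form $u=\pm\chi_E/P(E)$.

Suppose $\varepsilon>0$. Let $x$ be a density point of $E$ and let $0<\delta<|B_1|$. Since $|E|<\infty$, there is a largest $r=2^{-j}$, $j\in\Z$, with $|E\cap B(x,r)|\ge\delta r^N$. Put $\varphi(z)=\min\{1,(2-|z-x|/r)_+\}$. By the product rule and the maximality of $r$,
\[
\|D(\varphi\chi_E)\|+\|D((1-\varphi)\chi_E)\|\le P(E)+2^{N+1}\delta r^{N-1}.
\]
On the other hand, $\|D(\varphi\chi_E)\|\ge c\|\varphi\chi_E\|_q\ge c\,\delta^{1/q}r^{N-1}$. If $\delta$ is so small that $2^{N+1}\delta^{1/N}\le c\varepsilon$, then $v=\varphi u$ is an $\varepsilon$-piece of $u$. Moreover $g[j,x]^{-1}v/\|Dv\|\in K_\Lambda$ with $\Lambda=c^{-1}\delta^{-1/q}$.

Suppose $N=2$, and let $F$ be an indecomposable component of $E$. By \cite{ACMM}, $P(E)=P(F)+P(E\setminus F)$, and up to a null set $F$ lies inside a Jordan curve of length at most $P(F)$. Thus $\chi_Fu$ is a $0$-piece of $u$. Rescaling with $P(F)\le2^{-j}<2P(F)$ shows that $\pm\chi_F/P(F)\in\D K_2$.
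\end{proof}

\section{Profile decomposition}

\begin{lem}\label{lem:scheme}
Let $0\le M_k\to M$, and let $\mu_k$ be probability measures on $\D\times\Ball$ with tight marginals on $\Ball$. Then a subsequence of $M_k\int ga\,d\mu_k$ has an integral profile decomposition with
\begin{equation}\label{eq:M}
\sum_n\|Dw^{(n)}\|+\int_0^1\|Dw(t)\|\,dt\le M .
\end{equation}
For almost every $t$, either $w(t)=0$ or $w(t)=M\lim a_k(t)$, where $(g_k(t),a_k(t))\in\supp\mu_k$. If all $\mu_k$ are carried by one set $\D\times K_\Lambda$, then $\|r_k\|_Y\to0$ for every admissible seminorm.
\end{lem}
\begin{proof}
1. \emph{Clusters.} Let $\pi_k$ be the marginal of $\mu_k$ on $\D$. Put $g_k^{(1)}=\id$ and $I_1=\N$. Suppose that $g_k^{(1)},\dots,g_k^{(n)}$ have been chosen for $k$ in an infinite set $I_n$. Let $\tau_n$ be the supremum of the numbers $\tau\ge0$ for which there exist an infinite set $I\subset I_n$, a compact set $\Gamma\subset\D$, and a sequence $(\gamma_k)_{k\in I}$ decoupled from these $n$ sequences, such that
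\[
\pi_k(\gamma_k\Gamma)\ge\tau\qquad\text{for all }k\in I .
\]
The value $\tau=0$ always qualifies, since $\D$ is not compact. Let $I_{n+1}$, $\Gamma_{n+1}$, $g_k^{(n+1)}$ be such data for $\tau=\tau_n/2$. Pass to a diagonal subsequence, and for each $n$ define the finitely many missing $g_k^{(n)}$ arbitrarily. Any fixed finite number of the sets $g_k^{(n)}\Gamma_n$ are disjoint for large $k$. Therefore $\sum_n\tau_n\le2$, and $\tau_n\to0$.

2. \emph{Profiles.} Push $\mu_k$ forward to the Polish space $\hat\D^\N\times\Ball$ by the map
\[
(g,a)\mapsto\big(((g_k^{(n)})^{-1}g)_{n\in\N},\,a\big).
\]
The resulting measures are tight, because $\hat\D^\N$ is compact. By the theorems of Prokhorov and Skorokhod \cite[\S\S8.5--8.6]{Bo}, on a subsequence they are the laws of measurable maps $((h_k^{(n)})_n,a_k)$ on $(0,1)$, with Lebesgue measure, that converge almost everywhere to a map $((h^{(n)})_n,a)$. Put $g_k=h_k^{(1)}$. Then $(g_k,a_k)$ has the law $\mu_k$, and $g_k(t)=g_k^{(n)}h_k^{(n)}(t)$ almost everywhere.

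The sets $\Omega_n=\{t:h^{(n)}(t)\ne\infty\}$, $n\ge1$, are disjoint up to null sets. Indeed, for $m\ne n$ we have $h_k^{(m)}(h_k^{(n)})^{-1}=(g_k^{(m)})^{-1}g_k^{(n)}\to\infty$. Let $\Omega_0$ be the complement of their union, and define
\[
w^{(n)}=M\int_{\Omega_n}h^{(n)}(t)a(t)\,dt,\qquad w(t)=M\chi_{\Omega_0}(t)\,a(t).
\]
Since $a(t)\in\Ball$, we have $\|Dw^{(n)}\|\le M|\Omega_n|$, and \eqref{eq:M} follows.

3. \emph{Proof of \eqref{eq:diffuse}.} If it fails, there are $\tau>0$, a compact $\Gamma$, and $\gamma_k\in\D$ such that, on a subsequence, $g_k(t)\in\gamma_k\Gamma$ on a subset of $\Omega_0$ of measure at least $\tau$. On this subset $h_k^{(n)}(t)\in(g_k^{(n)})^{-1}\gamma_k\Gamma$. Since $h_k^{(n)}\to\infty$ almost everywhere on $\Omega_0$, the sequence $(\gamma_k)$ must be decoupled from every $(g_k^{(n)})$. But $\pi_k(\gamma_k\Gamma)\ge\tau$, so $\tau_n\ge\tau$ for all $n$. This contradicts Step 1.

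4. \emph{Remainder.} Put $e_k=h_k^{(n)}a_k-h^{(n)}a$ on $\Omega_n$, $n\ge1$, and $e_k=a_k-a$ on $\Omega_0$. By \eqref{eq:mink}, the remainder $r_k=M_k\int_0^1g_ka_k\,dt-S_k-T_k$ satisfies
\[
\|r_k\|_Y\le C_Y|M_k-M|+M\int_0^1\|e_k(t)\|_Y\,dt
\]
for every invariant seminorm. For almost every $t$ we have $e_k(t)\in2\Ball$ and $e_k(t)\to0$ in $L^{q,1}$. So $r_k\to0$ in $L^{q,1}$ by dominated convergence. If $a_k(t)\in K_\Lambda$, then for almost every fixed $t$ the sequence $e_k(t)$ is also bounded in $L^\infty$ and supported in a fixed ball. The same argument then applies to every admissible seminorm.
\end{proof}

\begin{thm}\label{thm:main}
Every bounded sequence $(u_k)\subset\BV$ has a subsequence with an integral profile decomposition
\[
u_k=\sum_{n\in\N}g_k^{(n)}w^{(n)}+\int_0^1g_k(t)w(t)\,dt+r_k
\]
such that $(g_k^{(n)})^{-1}u_k\rightharpoonup w^{(n)}$, almost every $w(t)$ is a multiple of a characteristic function, and
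\[
\sum_n\|Dw^{(n)}\|+\int_0^1\|Dw(t)\|\,dt\le\lim_{k\to\infty}\|Du_k\| .
\]
The remainder $r_k$ tends to zero in $L^{1^*,1}$ and in $\dot B^{N/p-N+1}_{p,1}$ for all $1<p\le\infty$.
\end{thm}
\begin{proof}
Pass to a subsequence on which $\|Du_k\|$ converges. Apply Theorem \ref{thm:tight} and then Lemma \ref{lem:scheme}, and include the error \eqref{eq:bary} in $r_k$. The weak limits are given by Lemma \ref{lem:classical}. Since $(r_k)$ is bounded in $X$, the convergence in Besov spaces follows from Lemma \ref{lem:besov}.
\end{proof}

\begin{thm}\label{thm:all}
Let $0<\varepsilon<1$, or let $\varepsilon=0$ and $N=2$. Every bounded sequence $(u_k)\subset\BV$ has a subsequence with an integral profile decomposition such that $\|r_k\|_Y\to0$ for all admissible seminorms simultaneously, and
\begin{equation}\label{eq:energyeps}
\sum_n\|Dw^{(n)}\|+(1-\varepsilon)\int_0^1\|Dw(t)\|\,dt\le\lim_{k\to\infty}\|Du_k\| .
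\end{equation}
\end{thm}
\begin{proof}
We may assume that $\|Du_k\|\to M$. Call an integral profile decomposition a \emph{$\theta$-decomposition} if its remainder vanishes in all admissible seminorms and the left side of \eqref{eq:M} is at most $M/(1-\theta)$. By Theorem \ref{thm:atoms} and Lemma \ref{lem:scheme}, for each $\theta\in(0,1)$ every subsequence has a further subsequence with a $\theta$-decomposition. If $N=2$ we may take $\theta=0$, which settles the case $\varepsilon=0$. For $\varepsilon>0$ it remains to remove the loss from the series.

Pass to a subsequence with a $\frac12$-decomposition \eqref{eq:pd}, and put $M'=\sum_n\|Dw^{(n)}\|$. Consider any other integral profile decomposition of a subsequence, marked by tildes. We claim that $\sum_n\|D\tilde w^{(n)}\|=M'$ and that, on a further subsequence, $S_k-\tilde S_k\to0$ in all admissible seminorms.

We may assume that $(\tilde g_k^{(m)})^{-1}g_k^{(n)}\to h_{mn}\in\hat\D$ for all $m,n$. By decoupling, each row and each column of $(h_{mn})$ has at most one finite entry. Lemma \ref{lem:classical}, applied to both decompositions, shows that $\tilde w^{(m)}=h_{mn}w^{(n)}$ whenever $h_{mn}\ne\infty$, and that all profiles not matched in this way are zero. This gives the equality of the sums, and also
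\[
\|S_k-\tilde S_k\|_Y\le\sum_{h_{mn}\ne\infty}\big\|(\tilde g_k^{(m)})^{-1}g_k^{(n)}w^{(n)}-h_{mn}w^{(n)}\big\|_Y .
\]
For an admissible seminorm, the map $h\mapsto hv$ is continuous from $\D$ to $(X,\|\cdot\|_Y)$ when $v\in\D K_\Lambda$. By \eqref{eq:atomic}, \eqref{eq:mink} and dominated convergence, it is continuous for every $v\in X$. So each term of the last series tends to zero. The terms are bounded by $2C_Y\|Dw^{(n)}\|$, and the claim follows.

The claim implies $M'\le M/(1-\theta)$ for every $\theta\in(0,1)$, so $M'\le M$. It also implies that every $\theta$-decomposition of a subsequence satisfies
\begin{equation}\label{eq:rest}
\int_0^1\|D\tilde w(t)\|\,dt\le\frac M{1-\theta}-M' .
\end{equation}
If $M'<M$, the right side is at most $(M-M')/(1-\varepsilon)$ for small $\theta$, and that $\theta$-decomposition satisfies \eqref{eq:energyeps}.

Suppose $M'=M$, and fix an admissible seminorm. Take a subsequence that realizes $\limsup\|u_k-S_k\|_Y$, and a $\theta$-decomposition of a subsequence of it. By the claim and \eqref{eq:rest}, this upper limit is at most $C_YM\theta/(1-\theta)$. Since $\theta$ is arbitrary, it is zero. Thus $u_k=S_k+(u_k-S_k)$ is the required decomposition, with $w(t)=0$.
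\end{proof}

\section{Minimization problems and sharpness}

Theorem \ref{thm:main} applies to functionals that are continuous only in the endpoint norm.

\begin{thm}\label{thm:min}
Let $\Phi$ and $\Psi\not\equiv0$ be invariant seminorms, both of which tend to zero along every bounded sequence in $X$ that tends to zero in $L^{q,1}$. Suppose that $\Phi(u)\le\lambda\|Du\|$ with $\lambda<1$. Then the infimum
\[
\kappa=\inf\{\|Du\|-\Phi(u):\ u\in X,\ \Psi(u)=1\}
\]
is attained.
\end{thm}
\begin{proof}
We have $\kappa>0$, and $\Theta=\Phi+\kappa\Psi$ satisfies $\Theta(u)\le\|Du\|$. A minimizing sequence is bounded, and on a subsequence $\lim\Theta(u_k)=\lim\|Du_k\|=M>0$. By Theorem \ref{thm:main} and \eqref{eq:mink},
\[
M\le\sum_n\Theta(w^{(n)})+\int_0^1\Theta(w(t))\,dt\le\sum_n\|Dw^{(n)}\|+\int_0^1\|Dw(t)\|\,dt\le M .
\]
Hence some nonzero profile $w$ satisfies $\Theta(w)=\|Dw\|$. Since $\lambda<1$, we have $\Psi(w)>0$, and $w/\Psi(w)$ is a minimizer.
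\end{proof}

For example, let $0\le V\in L^{N,\infty}$ satisfy $V(2x)=V(x)/2$ and $\int V|u|\le\lambda\|Du\|$ with $\lambda<1$. The function $y\mapsto\int V|u(\cdot-y)|$ belongs to $C_0(\R^N)$, as one sees by approximating $u$ in $L^{q,1}$ by functions from $C_c$. Take its maximum as $\Phi(u)$. Then $\|Du\|-\int V|u|$ attains its minimum on $\{\Psi=1\}$, where $\Psi$ may be the norm of $L^q$, of $L^{q,1}$, or of a Besov space from Lemma \ref{lem:besov}. The case of $L^q$, with $V$ a multiple of $1/|x|$, is \cite[Theorem 5.2]{AT}.

Example \eqref{eq:example} shows that the integral term in Theorem \ref{thm:main} cannot be omitted. The other restrictions in Section 4 are also necessary.

\begin{prop}\label{prop:sharp}
\textup{(i)} If $N\ge3$, Theorem \ref{thm:all} is false for $\varepsilon=0$.

\textup{(ii)} There is a bounded sequence in $X$ of which no subsequence has an integral profile decomposition with $r_k\to0$ in $X$, or even in $\dot B^1_{1,\infty}$. In particular, the range $p>1$ in Theorem \ref{thm:main} cannot be extended to $p=1$.
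\end{prop}
\begin{proof}
(i) Write $x=(x',x'')\in\R^2\times\R^{N-2}$ and put
\[
\|u\|_Y=\sup_{z\in\R^2}\int\frac{|u(x)|}{|x'-z|}\,dx .
\]
The Hardy inequality in $\R^2$ gives $\|u\|_Y\le|D_{x'}u|(\R^N)$, first for test functions and then on $X$ by cutoff and mollification. If $u\ne0$, then $D_{x''}u\ne0$, and so $\|u\|_Y<\|Du\|$. The norm is admissible, because $|x'|^{-1}$ is locally in $L^{3/2}$, uniformly under translations.

Let $Z_k=\{|x'|<1\}\times(0,k)^{N-2}$ and $u_k=\chi_{Z_k}/P(Z_k)$. We have $\int_{Z_k}|x'|^{-1}=2\pi k^{N-2}$ and $P(Z_k)=2\pi k^{N-2}+O(k^{N-3})$, so $\|u_k\|_Y\to1$. A decomposition satisfying \eqref{eq:energy} and $\|r_k\|_Y\to0$ would give
\[
1\le\sum_n\|w^{(n)}\|_Y+\int_0^1\|w(t)\|_Y\,dt<\sum_n\|Dw^{(n)}\|+\int_0^1\|Dw(t)\|\,dt\le1 .
\]

(ii) Take distinct $\rho_k\in(1,2)$. Let $u_k=\chi_{B_{\rho_k}}$ and $\Sigma_k=\partial B_{\rho_k}$. For $w\in X$ and any $g_k\in\D$, the number $|D(g_kw)|(\Sigma_k)$ is the $|Dw|$-measure of a sphere whose radius is $\rho_k$ times a power of $2$. These radii are distinct, so the spheres intersect in $\mathcal H^{N-1}$-null sets, which $|Dw|$ does not charge. Hence $\sum_k|D(g_kw)|(\Sigma_k)\le\|Dw\|$, and the terms tend to zero.

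The inequality $|DT_k|(O)\le\int_0^1|D(g_k(t)w(t))|(O)\,dt$ holds for open sets $O$ by duality, and then for compact sets by passing to a decreasing limit. By dominated convergence, every integral profile decomposition of a subsequence therefore satisfies $|D(S_k+T_k)|(\Sigma_k)\to0$. So $\liminf|Dr_k|(\Sigma_k)>0$.

It remains to check that $|Dv|(\Sigma)\le C\|v\|_{\dot B^1_{1,\infty}}$ for $v\in X$ and any sphere $\Sigma$. If $f$ has bounded variation on $\R$, then
\[
\liminf_{h\downarrow0}h^{-1}\|f(\cdot+h)-2f+f(\cdot-h)\|_1\ge2\sum_x|f(x+)-f(x-)|,
\]
as one sees by integrating over the intervals $(x-h,x+h)$ around finitely many jumps. Apply this on lines parallel to the coordinate vector $e_i$, each of which meets $\Sigma$ at most twice. Slicing \cite[Section 3.11]{AFP} and Fatou's lemma give
\[
2|D_iv|(\Sigma)\le\sup_{h>0}h^{-1}\|v(\cdot+he_i)-2v+v(\cdot-he_i)\|_1\le C\|v\|_{\dot B^1_{1,\infty}}.\qedhere
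\]
\end{proof}

\section{Profile decomposition for Carnot groups and canceling operators}

\subsection{Carnot groups}
Let $G$ be a Carnot group of homogeneous dimension $Q\ge2$, with dilations $\delta_r$ and Carnot--Carath\'eodory distance $d$. Let $\dot{BV}(G)$ be the space of $u\in L^{Q/(Q-1)}(G)$ whose horizontal gradient is a finite measure. The group \eqref{eq:group} is replaced by the operators
\[
g[j,y]u(x)=2^{(Q-1)j}u(\delta_{2^j}(y^{-1}x)),\qquad j\in\Z,\ y\in G .
\]
Definitions \ref{def:pd} and \ref{def:adm} carry over, with $q=Q/(Q-1)$. The decomposition in \cite[Section 6]{AT} has remainder vanishing in $L^q(G)$.

\begin{thm}\label{thm:carnot}
Every bounded sequence in $\dot{BV}(G)$ has a subsequence with an integral profile decomposition satisfying \eqref{eq:energy}. In particular its remainder tends to zero in $L^{Q/(Q-1),1}(G)$. Theorem \ref{thm:all} also holds on $G$ for $0<\varepsilon<1$.
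\end{thm}
\begin{proof}
Properties (1)--(4) of Section 2 hold on $G$ with $Q$ in place of $N$, with the horizontal gradient, and with $d$-Lipschitz functions; see \cite{GN}. Property (5) is checked on $C_c(G)$ and extends by density. Apart from these properties, the proofs of Lemma \ref{lem:classical} and of the relevant statements in Sections 3 and 4 use three facts: the identity $|B(x,r)|=|B_1|r^Q$, the Lebesgue density theorem, and the partitions of unity in Step 2 of Theorem \ref{thm:tight}. The first holds by homogeneity and implies the second. For the third, take a maximal $R_k/4$-separated set $(x_i)$ and divide each function $(R_k/2-d(\cdot,x_i))_+$ by the sum of all of them. The proofs now apply with $d(x,y)$ in place of $|x-y|$.
\end{proof}

\subsection{Canceling operators}
Let $A=\sum_{|\beta|=m}A_\beta\partial^\beta$, $m\ge1$, be an operator on $\R^N$ whose coefficients are linear maps between two finite-dimensional Euclidean spaces. It is \emph{elliptic} if its symbol $A(\xi)$ is injective for $\xi\ne0$, and \emph{canceling} if $\bigcap_{\xi\ne0}\operatorname{im}A(\xi)=\{0\}$. Van Schaftingen \cite{VS} proved that the inequality
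\begin{equation}\label{eq:VS}
\|\nabla^{m-1}u\|_q\le C\|Au\|_1,\qquad u\in C_c^\infty,
\end{equation}
holds if and only if $A$ is elliptic and canceling. Stolyarov \cite{St} proved that the left side may then be replaced by the norm of $\nabla^{m-1}u$ in $L^{q,1}$ or in $\dot B^{N/p-N+1}_{p,1}$, $1<p\le\infty$.

Let $X_A$ be the space of all $U=\nabla^{m-1}u\in L^q$ for which $Au$ is a finite measure. Its norm is $\|U\|_A=|Au|(\R^N)$ and its unit ball is $\Ball_A$. The group $\D$ acts isometrically on $U$ by \eqref{eq:group}, and Definition \ref{def:pd} carries over with $\|\cdot\|_A$ in place of the total variation. For the symmetric gradient, $X_A$ is the homogeneous space of functions of bounded deformation. The next theorem covers every operator for which the imbedding \eqref{eq:VS} holds.

\begin{thm}\label{thm:A}
Let $A$ be elliptic and canceling, and let $0<\varepsilon<1$. Every bounded sequence $(U_k)\subset X_A$ has a subsequence with an integral profile decomposition such that
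\[
\sum_n\|w^{(n)}\|_A+(1-\varepsilon)\int_0^1\|w(t)\|_A\,dt\le\lim_{k\to\infty}\|U_k\|_A .
\]
The remainder tends to zero in $L^{1^*,1}$ and in $\dot B^{N/p-N+1}_{p,1}$ for all $1<p\le\infty$.
\end{thm}
\begin{proof}
1. \emph{Cutoffs.} Fix $\varphi\in C_c^\infty(B_2)$ with $0\le\varphi\le1$ and $\varphi=1$ on $B_1$. Let $U=\nabla^{m-1}u\in X_A$ and let $B=B(x,r)$ be an open ball. Let $P_B$ be the polynomial of degree at most $m-2$ with $\int_{2B}\nabla^i(u-P_B)=0$ for $i\le m-2$; if $m=1$, let $P_B=0$. Put
\[
\varphi_B=\varphi((\cdot-x)/r),\qquad u_B=\varphi_B(u-P_B),\qquad U_B=\nabla^{m-1}u_B .
\]
On $B$ we have $U_B=U$ and $Au_B=Au$. The Leibniz rule and the Poincar\'e inequality give
\begin{equation}\label{eq:leib}
|Au_B-\varphi_BAu|(\R^N)\le\frac{C_1}r\int_{2B}|U|,\qquad\|U_B\|_p\le C_p\|U\|_{L^p(2B)}
\end{equation}
for $1<p<\infty$. Since $U\in L^q$, we have $r^{-1}\int_{B_{4r}}|U|\to0$ as $r\to\infty$. So by cutoff, mollification and lower semicontinuity, the inequalities of Van Schaftingen and Stolyarov extend to $X_A$.

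Consequently $\Ball_A$ is weakly compact in $L^q$, and is bounded and closed in $L^{q,1}$. It is also compact in $L^1_{\rm loc}$, since the Besov spaces with $1<p<q$ have positive smoothness. The proofs of \eqref{eq:almost} and of Lemmas \ref{lem:classical}, \ref{lem:dual} and \ref{lem:scheme}, for the norm of $L^{q,1}$, thus apply to $X_A$ without change. We now verify the hypothesis of Lemma \ref{lem:dual}.

2. \emph{A nearly smallest ball that can be cut out.} Let $\zeta\in C_c^\infty$, and let $U$ maximize $\langle\cdot,\zeta\rangle$ on $\Ball_A$ with value $S>0$. Then $\|U\|_A=1$. Call a ball $B$ of radius $r$ \emph{heavy} if
\[
|Au|(B)>\frac{2C_1}{\varepsilon r}\int_{4B}|U| .
\]
Large balls centered at the origin are heavy. If $B$ is heavy, then $\|U_B\|_A\ge|Au|(B)>0$, and \eqref{eq:leib} gives
\[
\|U_B\|_A+\|U-U_B\|_A\le1+\frac{2C_1}r\int_{2B}|U|\le1+\varepsilon\|U_B\|_A .
\]
So $U_B$ is an $\varepsilon$-piece of $U$. By \eqref{eq:almost}, H\"older's inequality and \eqref{eq:VS},
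\[
(1-\varepsilon)S\|U_B\|_A\le\langle U_B,\zeta\rangle\le Cr\|\zeta\|_\infty\|U_B\|_A .
\]
Hence the infimum $r_0$ of the radii of heavy balls is positive. Fix a heavy ball $B=B(x,r)$ with $r<2r_0$.

3. \emph{Higher integrability.} In this step, constants depend only on $A$, $N$ and $\varepsilon$. If $B'$ is a ball of radius $\rho\le r/4$, then $2B'$ is not heavy. Thus \eqref{eq:VS} and \eqref{eq:leib} give
\[
\|U\|_{L^q(B')}\le C\|U_{B'}\|_A\le C|Au|(2B')+\frac C\rho\int_{2B'}|U|\le\frac C\rho\int_{8B'}|U| .
\]
Any ball of radius $\rho\le2r$ can be covered by a bounded number of balls of radius $\rho/8$ with centers in it. It follows that
\begin{equation}\label{eq:RH}
\Big(\fint_{B'}|U|^q\Big)^{1/q}\le C\fint_{2B'}|U|\qquad\text{whenever }2B'\subset4B .
\end{equation}
The local form of Gehring's lemma \cite[Chapter V]{Gi} states that under \eqref{eq:RH} there are $p>q$ and $C'$, depending only on $N$ and the constant in \eqref{eq:RH}, such that
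\[
\Big(\fint_{B'}|U|^p\Big)^{1/p}\le C'\Big(\fint_{2B'}|U|^q\Big)^{1/q}\qquad\text{whenever }2B'\subset4B .
\]
Cover $2B$ by a bounded number of balls of radius $r/2$ with centers in $2B$. Apply the last inequality to each of them, and \eqref{eq:RH} to its double. Using \eqref{eq:leib} and the fact that $B$ is heavy, we get
\[
\|U_B\|_p\le Cr^{N/p-N}\int_{4B}|U|\le Cr^{N/p-N+1}\|U_B\|_A .
\]
Choose $j$ with $2^{-j-1}<r\le2^{-j}$. Then $g[j,x]^{-1}U_B/\|U_B\|_A$ belongs to
\[
K=\{W\in\Ball_A:\ \supp W\subset\bar B_2,\ \|W\|_p\le\Lambda\},
\]
where $p$ and $\Lambda$ do not depend on $\zeta$. The set $K$ is compact in $L^1(B_2)$ and bounded in $L^p$. So it is compact in $L^{p_1}(B_2)$ for $q<p_1<p$, and hence in $L^{q,1}$. Lemma \ref{lem:dual} now gives the representation \eqref{eq:atomic} in $X_A$, for every $\varepsilon\in(0,1)$.

4. \emph{Conclusion.} Repeat the proof of Theorem \ref{thm:all}, with this representation in place of Theorem \ref{thm:atoms} and with the single norm of $L^{q,1}$ in place of the admissible seminorms. This gives the decomposition and the bound on the profiles. The remainder is bounded in $X_A$, hence in all the Besov spaces of the statement. It tends to zero in $\dot B^{1-N}_{\infty,1}$ by Lemma \ref{lem:besov}. For any other exponent $p>1$, apply H\"older's inequality between $\infty$ and an exponent in $(1,p)$.
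\end{proof}

The bound \eqref{eq:energy} without loss does not survive even the passage from scalar functions to vector fields.

\begin{prop}
Let $A$ be the gradient acting on maps $u:\R^N\to\R^N$, with the Hilbert--Schmidt norm on matrices. Then Theorem \ref{thm:A} is false for $\varepsilon=0$.
\end{prop}
\begin{proof}
Put $c=\sqrt{N(N-1)}$ and $\sigma(x)=c^{-1}(I-Nx\otimes x/|x|^2)$. Then $|\sigma|=1$ and $\operatorname{div}\sigma=-cx/|x|^2$. Integration by parts, with cutoffs near $0$ and $\infty$, shows that for $u\in X_A$
\[
L(u):=c\int\frac{u\cdot x}{|x|^2}\,dx=\int\sigma:dDu\le\|Du\| .
\]
The functional $L$ is bounded on $L^{q,1}$ and invariant under dilations. The field $u_0=x/|x|^N$ satisfies $\nabla u_0=c|x|^{-N}\sigma$. Take a nonzero $\psi\in C_c^\infty(\R)$ with $\psi\ge0$, and let $u_k=k^{-1}\psi(k^{-1}\log|x|)u_0$. The part of $\nabla u_k$ that contains $\psi'$ has $L^1$-norm $O(1/k)$. Therefore $L(u_k)$ and $\|Du_k\|$ have the same limit $M>0$.

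Suppose that $L(w)=\|Dw\|$. Then $Dw=\sigma|Dw|=f\nabla u_0$ on $\R^N\setminus\{0\}$ for a scalar Radon measure $f$. Taking the curl gives $df\wedge du_0^i=0$ for all $i$. Since $\nabla u_0$ is invertible and $N\ge2$, it follows that $df=0$, so $f$ is constant. As $|x|^{-N}$ is not integrable, $f=0$ and $w=0$.

The function $y\mapsto L(w(\cdot-y))$ belongs to $C_0(\R^N)$. Hence $L^*(w):=\sup_{g\in\D}L(gw)<\|Dw\|$ for every $w\ne0$. An integral profile decomposition satisfying \eqref{eq:energy} would now give
\[
M\le\sum_nL^*(w^{(n)})+\int_0^1L^*(w(t))\,dt<\sum_n\|Dw^{(n)}\|+\int_0^1\|Dw(t)\|\,dt\le M.\qedhere
\]
\end{proof}

\begin{rem}
Lemma \ref{lem:scheme} uses very little about the space. The specific input is in Section 3 and in the proof of Theorem \ref{thm:A}, where an element is cut into pieces with almost no increase of the total norm. We do not settle the question, raised in \cite{AT}, of which non-reflexive Banach spaces in general admit profile decompositions.
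\end{rem}

\end{document}
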